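\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\DeclareMathOperator{\ch}{char}
\newcommand{\defterm}[1]{\textit{#1}}

\title[Del Pezzo surfaces of degree $2$ with two rational points]
{Unirationality of del Pezzo surfaces of degree $2$ with two rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a del Pezzo surface of degree $2$ over an arbitrary field is unirational once it has two rational points, unless all its rational points are among the four fixed points of one automorphism. In particular, five rational points always suffice, and so does one rational point off the ramification divisor. The latter statement removes the restriction on the characteristic from Gao's theorem on generalized Eckardt points. Over any field of characteristic $2$, perfect or not, we show that a single rational point suffices outside three explicit families.
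\end{abstract}
\maketitle

\section*{Introduction}

A \defterm{del Pezzo surface of degree $d$} over a field $k$ is a smooth projective geometrically integral surface $S$ with $-K_S$ ample and $K_S^2=d$. It is \defterm{unirational} if some projective space dominates it by a rational map defined over $k$. This forces $S(k)\neq\varnothing$, and for $d\geq3$ the converse holds by work of Segre, Manin, and Koll\'ar; see \cite{Man86,Kol02}. For $d=2$ the converse is a long-standing open problem.

Let $d=2$. The anticanonical morphism $\pi\colon S\to\bP^2$ is a double cover, and we write $R$ for its ramification divisor. Over finite fields $S$ is always unirational \cite{STVA14,FvL16}. Over a general field, the known results start from one rational point $P$ and depend on its position. Salgado, Testa, and V\'arilly-Alvarado \cite{STVA14}, building on Manin's construction, treat the case where $P\notin R$ and $P$ is not a \defterm{generalized Eckardt point}, that is, a point on four geometric $(-1)$-curves. Gao \cite[Theorem~1]{Gao26} treats generalized Eckardt points when $\ch k\neq2$. Shramov \cite[Theorem~1.3]{Shr26} treats points of $R$ when $\ch k\neq2$, provided that $\pi(P)$ is neither a hyperflex of the branch quartic nor fixed by one of its geometric involutions. There can be many such points: the involutions of the Klein quartic fix $84$. Neither of the last two theorems applies in characteristic $2$.

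Our main result holds over every field. It shows that a second rational point removes all conditions on the position, with one explicit exception in each characteristic.

\begin{maintheorem}\label{theo:main}
Let $S$ be a del Pezzo surface of degree $2$ over an arbitrary field $k$, with at least two $k$-rational points. Then $S$ is unirational over $k$, except possibly in the following cases.
\begin{enumerate}
\item We have $\ch k\neq2$, the surface has an equation
\[
w^2=ax^4+q_2(y,z)x^2+q_4(y,z)
\]
with binary forms $q_i$ of degree $i$, and $S(k)\subset\{x=w=0\}$.
\item We have $\ch k=2$, the surface has an equation \eqref{eq:A} below, and $S(k)$ consists of the two points $(1:0:0:0)$ and $(0:0:1:0)$.
\end{enumerate}
\end{maintheorem}

In both cases $S(k)$ is fixed by an automorphism of $S_{\bar k}$ with exactly four fixed points. It is $(x,w)\mapsto(-x,-w)$ in case (1), and $(x,z)\mapsto(\omega x,\omega^2z)$ in case (2), where $\omega$ is a primitive cube root of unity.

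\begin{maincorollary}\label{coro:main}
A del Pezzo surface $S$ of degree $2$ over an arbitrary field $k$ is unirational under each of the following hypotheses:
\begin{enumerate}
\item $(S\setminus R)(k)\neq\varnothing$, which holds if $S$ has a $k$-rational generalized Eckardt point;
\item $S$ has at least five $k$-rational points;
\item $S$ has at least two $k$-rational points, and $\operatorname{Aut}(S_{\bar k})$ has order $2$.
\end{enumerate}
If $S$ is not unirational, then $\#S(k)\in\{0,1,2,4\}$.
\end{maincorollary}

Part (1) is Gao's theorem with no hypothesis on the field. On the way to Theorem~\ref{theo:main} we also obtain a counterpart of Shramov's theorem in characteristic $2$.

\begin{maintheorem}\label{theo:two}
Let $S$ be a del Pezzo surface of degree $2$ over a field $k$ of characteristic $2$, and let $P\in S(k)$. Then $S$ is unirational, unless there are coordinates over $k$ in which $P=(0:0:1:0)$ and $S$ is given by one of
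\begin{align}
w^2+(xz+b_0y^2)w&=yz^3+\delta x^2z^2+g_3x^3y+g_0y^4,
\tag{A}\label{eq:A}\\
w^2+xzw&=yz^3+(\delta x^2+e_0y^2)z^2+c_0y^3z+g_4x^4+g_2x^2y^2+g_1xy^3+g_0y^4,
\tag{B}\label{eq:B}\\
w^2+yf_1(x,y)w&=yz^3+f_2(x,y)z^2+f_3(x,y)z+f_4(x,y).
\tag{C}\label{eq:C}
\end{align}
Here $b_0g_3\neq0$ in \eqref{eq:A}, $g_1g_4\neq0$ in \eqref{eq:B}, and $f_i$ is a form of degree $i$ in \eqref{eq:C}.
\end{maintheorem}

The same methods give three further results.
\begin{enumerate}
\item In characteristic $3$, the hypothesis on hyperflexes in Shramov's theorem can be dropped (Proposition~\ref{prop:three} and Remark~\ref{rema:three}).
\item If $\ch k\neq2,3$ and every smooth conic over $k$ has a rational point, then $S$ is unirational if and only if $S(k)\neq\varnothing$ (Proposition~\ref{prop:conics}). This applies to the maximal abelian extension of $\bQ$.
\item Gao's criterion for equivariant unirationality holds in every characteristic (Proposition~\ref{prop:equivariant}).
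\end{enumerate}
We do not settle the unirationality problem in full. We do not know whether the exceptions in Theorem~\ref{theo:main} occur over an infinite field, or whether a surface over such a field can have exactly one rational point.

Our constructions produce a rational curve in the ambient space that meets $S$ with high multiplicity at the known points and in just one further point. One source of such curves is Fermat's method for quartics, applied along a pencil of conics. Shramov \cite{Shr26} used the pencil of conics osculating the branch quartic at one point, together with the group law on their preimages. We use the pencil of conics tangent to it at two points. The other source is the sections with fivefold contact of Ulas \cite{Ula08} and of Salgado and van Luijk \cite{SvL14}. They work in characteristic different from $2$ and $3$, where these sections are in general parametrized by a curve of genus one. In characteristics $2$ and $3$ we solve the resulting equations explicitly. For generalized Eckardt points we use the analogue of Gao's double cover, which in characteristic $2$ is purely inseparable.

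Section~\ref{sec:1} sets up the coordinates and Fermat's method. Section~\ref{sec:2} proves Theorems~\ref{theo:main} and~\ref{theo:two} and Corollary~\ref{coro:main}. Section~\ref{sec:3} contains the applications.

\section{Ramification points and Fermat's method}\label{sec:1}

Throughout, $S$ is a del Pezzo surface of degree $2$ over $k$. We write it as
\[
w^2+H(x,y,z)w=F(x,y,z)
\]
in $\bP(1,1,1,2)$, where $\deg H=2$ and $\deg F=4$. Then $R=\{2w+H=0\}$. If $\ch k\neq2$ we take $H=0$, and $R$ is isomorphic to the smooth quartic $B=\{F=0\}$. If $\ch k=2$, then $R$ is the preimage of the conic $\{H=0\}$. In either case $\pi$ is injective on $R(k)$, and we often identify a point of $R(k)$ with its image.

We use the following known results.

\begin{prop}\label{prop:known}
The surface $S$ is unirational in each of the following cases.
\begin{enumerate}
\item The field $k$ is finite \cite[Theorem~1.1]{FvL16}.
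\item There is a nonconstant $k$-morphism $\bP^1\to S$ whose image is not contained in $R$ \cite[Theorem~3.2]{STVA14}.
\item Some point of $(S\setminus R)(k)$ is not a generalized Eckardt point \cite[Corollary~3.3]{STVA14}.
\item We have $\ch k\neq2$ and $(S\setminus R)(k)\neq\varnothing$ \cite[Corollary~2]{Gao26}.
\end{enumerate}
\end{prop}

Let $P\in R(k)$, and choose coordinates with $P=(0:0:1:0)$. Then $H$ and $F$ vanish at $(0,0,1)$. Since $S$ is smooth, the coefficient of $z^3$ in $F$ is a nonzero linear form in $x,y$. Its zero locus $T_P$ is the only line whose preimage is singular at $P$. This preimage is called the spine at $P$ in \cite[\S2.3]{STVA14}. If $\ch k\neq2$, then $T_P$ is the tangent line to $B$.

Take this linear form to be $y$. On the chart $y=1$, with $t=x$, the equation becomes
\begin{equation}\label{eq:W}
w^2+\bigl(a(t)z+b(t)\bigr)w=z^3+e(t)z^2+c(t)z+g(t),
\end{equation}
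where $a,b,e,c,g$ have degree at most $1,2,2,3,4$, respectively. We write $b_i,e_i,c_i,g_i$ for the coefficients of $t^i$, and put $\delta=e_2$.

\begin{rema}\label{rema:eckardt}
If a $(-1)$-curve passes through $P\in R$, then so does its image under the covering involution, and the two curves form the preimage of $T_P$. Hence generalized Eckardt points do not lie on $R$, in any characteristic.
\end{rema}

The next lemma is Fermat's method, in a form that includes characteristic $2$.

\begin{lemm}\label{lemm:fermat}
Let $K$ be a field, and let $h=\alpha u^2+\beta u+\gamma$ and $G=\sum_{i=0}^4G_iu^i$ lie in $K[u]$. Suppose that $s\in K$ satisfies $s^2+\alpha s=G_4$ and $2s+\alpha\neq0$. Then there is $V=su^2+v_1u+v_0\in K[u]$ with
\[
G-V^2-hV=\rho_1u+\rho_0,\qquad \rho_0,\rho_1\in K.
\]
If $\rho_1\neq0$, the curve $v^2+hv=G$ therefore has a $K$-point with $u=-\rho_0/\rho_1$. The coefficients are as follows.
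\begin{enumerate}
\item If $\ch K\neq2$ and $h=0$, put $D=4G_4G_2-G_3^2$. Then
\begin{equation}\label{eq:odd}
\rho_1=G_1-\frac{G_3D}{8G_4^2},\qquad \rho_0=G_0-\frac{D^2}{64G_4^3}.
\end{equation}
\item If $\ch K=2$, put $N=G_3/\alpha$ and $M=(G_2+N^2+\beta N+\beta^2G_4/\alpha^2)/\alpha$. Then
\begin{equation}\label{eq:even}
\rho_1=G_1+\beta M+\gamma N,\qquad \rho_0=G_0+M^2+\gamma M+\gamma^2G_4/\alpha^2.
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
The coefficients of $u^3$ and $u^2$ give successive linear equations for $v_1$ and $v_0$, each with leading coefficient $2s+\alpha$. In case (1) the solution is $v_1=G_3/(2s)$ and $v_0=D/(8s^3)$. In case (2) it is $V=(s/\alpha)h+Nu+M$, and then
\[
V^2+hV=\frac{G_4}{\alpha^2}h^2+(Nu+M)^2+h(Nu+M).
\]
The formulas follow by reading off the two lowest coefficients.
\end{proof}

Two ramification points give a family of curves to which this lemma applies.

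\begin{lemm}\label{lemm:pencil}
Let $P_1,P_2\in R(k)$ be distinct. Suppose that the line $L$ joining them is neither $T_{P_1}$ nor $T_{P_2}$. Choose coordinates with
\[
P_1=(0:0:1:0),\quad P_2=(0:1:0:0),\quad T_{P_1}=\{y=0\},\quad T_{P_2}=\{z=0\}.
\]
On the chart $x=1$, put $\lambda=yz$. Then
\begin{equation}\label{eq:HF}
H=\alpha z+\beta+\alpha'y,\qquad F=A_2z^2+A_1z+A_0+B_1y+B_2y^2,
\end{equation}
where $\alpha,\alpha'\in k$ and $\beta,A_i,B_i\in k[\lambda]$ satisfy
\[
\deg A_2=\deg B_2=1,\qquad \deg\beta,\ \deg A_1,\ \deg B_1\leq1,\qquad \deg A_0\leq2.
\]
In the coordinates $\lambda$, $z$, and $v=zw$, the open subset $\{xz\neq0\}$ of $S$ is given by
\begin{equation}\label{eq:pencil}
v^2+(\alpha z^2+\beta z+\alpha'\lambda)v=A_2z^4+A_1z^3+A_0z^2+\lambda B_1z+\lambda^2B_2,\qquad z\neq0.
\end{equation}
\end{lemm}

\begin{proof}
By the choice of coordinates, $y^2,z^2$ do not occur in $H$, and $z^4,xz^3,y^4,xy^3$ do not occur in $F$. By smoothness, $yz^3$ and $y^3z$ do occur in $F$. Grouping the monomials $y^iz^j$ according to $j-i$ gives \eqref{eq:HF}. Multiplying the equation of $S$ by $z^2$ gives \eqref{eq:pencil}.
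\end{proof}

\section{Unirationality}\label{sec:2}

By Proposition~\ref{prop:known}(1), we assume in this section that $k$ is infinite. The degree of a rational function in one variable means the order of its pole at infinity.

\subsection{Points outside the ramification divisor}

We begin with an auxiliary surface, which is allowed to be singular.

\begin{lemm}\label{lemm:aux}
Let $\ch k=2$. Let $e,g\in k[t]$ with $\deg e\leq2$ and $\deg g\in\{3,4\}$. Then the equation
\begin{equation}\label{eq:T}
W^2+uW=u^3+e(t)u^2+g(t)
\end{equation}
has a solution $(t,u,W)$ in the rational function field $k(m,n)$ with $u\notin k$ and $u^4\neq g(t)$.
\end{lemm}

\begin{proof}
Put $p=m^2+e_2$, $q=m+e_1$, and
\[
v=\frac{g_4}{p^2},\qquad \ell_1=\frac{g_3}{p},\qquad
\ell_0=\frac{\ell_1^2+q\ell_1+vq^2+g_2}{p},\qquad r=n^2+n+e_0+v.
\]
With $\zeta=mt+n$ and $\ell=\ell_1t+\ell_0$, substitute
\[
u=\zeta^2+\zeta+e(t)+v=pt^2+qt+r,\qquad W=u\zeta+\ell.
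\]
Then \eqref{eq:T} becomes $\ell^2+u\ell+vu^2+g=0$. The coefficients of $t^4,t^3,t^2$ vanish by the choice of $v,\ell_1,\ell_0$. What remains is $\rho_1t=\rho_0$, where
\[
\rho_1=\ell_1r+q\ell_0+g_1,\qquad \rho_0=vr^2+\ell_0r+\ell_0^2+g_0
\]
lie in $k(m)[r]$. If $g_3\neq0$, then $\rho_1$ has degree $1$ in $r$. If $g_3=0$, then $g_4\neq0$ and
\[
\rho_1=g_4(q/p)^3+g_2(q/p)+g_1\neq0,
\]
because $q/p$ is nonconstant. So we may take $t=\rho_0/\rho_1$.

We now compare degrees in $r$. If $g_4\neq0$, then $\deg t\geq1$ and $\deg u=2\deg t$. If $g_4=0$, then $\deg t\leq0$ and $\deg u=1$. In both cases $\deg u>0$ and $\deg u^4>\deg g(t)$.
\end{proof}

\begin{prop}\label{prop:off}
In any characteristic, if $(S\setminus R)(k)\neq\varnothing$, then $S$ is unirational.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:known}, we may assume that $\ch k=2$ and that $P\in(S\setminus R)(k)$ lies on four geometric $(-1)$-curves. We first put $S$ in a normal form; compare the appendix of \cite{STVA14}. The sum $D$ of the four curves satisfies $D^2\geq8$ and $-K_S\cdot D=4$. The Hodge index theorem gives $D\sim-2K_S$.

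Take $P=(0:0:1:0)$. Since $\pi$ is \'etale at $P$, the functions $x/z,y/z$ are local coordinates there. After subtracting from $w$ a quadratic form over $k$, we may assume that $w$ vanishes to order at least $3$ at $P$. The divisor $D$ has an equation $\mu w+Q(x,y,z)=0$ and has multiplicity $4$ at $P$. This forces $Q=0$. Hence $F=w(w+H)$ vanishes to order $4$ at $P$, so $F=g(x,y)$. This quartic is squarefree, because $D=\{w=g=0\}$ has four components. After scaling $w$, the equation of $S$ is
\[
w^2+\bigl(z^2+a(x,y)z+e(x,y)\bigr)w=g(x,y).
\]

If $a=0$, all partial derivatives vanish wherever $z^2+e=e_1w+g_3x^2+g_1y^2=0$. These two equations have a common zero on $S_{\bar k}$, contrary to smoothness. So we may take $a=y$, and on the chart $y=1$ we have
\[
w^2+\bigl(z^2+z+e(t)\bigr)w=g(t).
\]

Let $(t,u,W)$ be the solution given by Lemma~\ref{lemm:aux}, and put $w=u^2$ and $z=u+W/u$. Then
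\[
H=z^2+z+e(t)=u^2+\frac{g(t)}{u^2}\neq0,
\]
and hence $w^2+Hw=g(t)$. We obtain a nonconstant rational map $\bA^2\dashrightarrow S$ whose image is not contained in $R$. Restrict it to a general line over $k$ and apply Proposition~\ref{prop:known}(2).
\end{proof}

All later arguments conclude by means of the following consequence.

\begin{coro}\label{coro:K}
Suppose that $S$ is not unirational, and let $K$ be a rational function field over $k$. Then $S(K)\subset R(K)$. If $\ch k\neq2$, then $S(K)=S(k)$.
\end{coro}

\begin{proof}
Since $k$ is infinite, a $K$-point outside $R$ specializes to a $k$-point outside $R$. If $\ch k\neq2$, then $R$ is a smooth curve of genus $3$, so $R(K)=R(k)$.
\end{proof}

\subsection{One ramification point in characteristic $2$}

Let $\ch k=2$ and $P\in R(k)$. We use the equation \eqref{eq:W} and distinguish two cases, according to the degree of $a(t)$.

\begin{prop}\label{prop:nodal}
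If $\deg a=1$ and $S$ is not unirational, then $(S,P)$ has the form \eqref{eq:A} or \eqref{eq:B}.
\end{prop}

\begin{proof}
An affine change of $t$ gives $a=t$. Adding a linear polynomial in $t$ to $z$ makes $b$ constant. Adding a linear combination of $z,t^2,t,1$ to $w$ then removes the monomials $tz^2,t^3z,t^2z,tz$ from the right-hand side. The equation is now
\begin{equation}\label{eq:nodal}
w^2+Hw=z^3+(\delta t^2+e_0)z^2+c_0z+g(t),\qquad H=tz+b_0.
\end{equation}
We have $(g_3,g_4)\neq(0,0)$, since otherwise $S$ is singular at $(1:0:0:0)$.

Suppose that $b_0=g_3=0$. Then $g_4\neq0$. Also $g_1\neq0$, since otherwise the solutions of $z=0$, $tw=c_0$, $w^2=g(t)$ are singular points. This is \eqref{eq:B}.

From now on assume that $(b_0,g_3)\neq(0,0)$. Work over $k(m)$, and put $p=m^2+m+\delta$. For unknowns $q,v,\ell_1,\ell_0$, put $r=q^2+e_0+v$ and $\ell=\ell_1t+\ell_0$, and substitute
\[
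z=pt^2+qt+r,\qquad w=mH+qz+\ell.
\]
Then \eqref{eq:nodal} becomes
\[
\ell^2+H\ell=vz^2+(c_0+b_0q)z+g(t)+(p+\delta)b_0^2.
\]
The coefficients of $t^4,t^3,t^2$ on the two sides agree if
\[
p\ell_1=p^2v+g_4,\qquad p\ell_0+q\ell_1=g_3,\qquad
\ell_1^2+q\ell_0+r\ell_1=q^2v+(c_0+b_0q)p+g_2.
\]
After eliminating $v$ and $\ell_0$, the third equation is quadratic in $q$, with leading coefficient $\ell_1+g_4/p^2$. Making this coefficient vanish, we find the solution
\[
\ell_1=\frac{g_4}{p^2},\quad v=\frac{g_4(1+p)}{p^3},\quad
q=\frac{g_4^2p^{-5}+e_0g_4p^{-2}+g_2+c_0p}{g_3p^{-1}+b_0p},\quad
\ell_0=\frac{g_3+q\ell_1}{p}.
\]
The equation reduces to $\rho_1t=\rho_0$, where
\begin{align*}
\rho_1&=r\ell_0+b_0\ell_1+(c_0+b_0q)q+g_1,\\
\rho_0&=r^2v+\ell_0^2+b_0\ell_0+(c_0+b_0q)r+g_0+(p+\delta)b_0^2.
\end{align*}
These lie in $k(p)$, and we expand them at $p=0$.

Suppose that $g_4\neq0$. Then $q$ has a pole of order $4$ or $6$. Hence $r=q^2(1+O(p^5))$ and $\ell_0=g_4qp^{-3}(1+O(p^5))$, and so
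\[
\rho_1=g_4q^3p^{-3}\bigl(1+O(p^5)\bigr),\qquad
\rho_0=g_4q^4p^{-3}\bigl(1+p+O(p^5)\bigr).
\]
We get a $k(m)$-point of $S$ with
\[
t=q\bigl(1+p+O(p^5)\bigr),\qquad z=q^2\bigl(p^3+O(p^5)\bigr).
\]
At this point $H=tz+b_0$ has a pole, so it is nonzero. This contradicts Corollary~\ref{coro:K}.

Thus $g_4=0$ and $g_3\neq0$. Now $q=O(p)$, $r=e_0+O(p^2)$, and $\ell_0=g_3/p$, so
\[
\rho_1=e_0g_3p^{-1}+g_1+O(p),\qquad \rho_0=g_3^2p^{-2}+O(p^{-1}).
\]
If $\rho_1\neq0$, then $t=\rho_0/\rho_1$ has a pole, and so do $z$ and $H$. This is again impossible, and hence $e_0=g_1=0$.

When $g_4=0$, the shape of \eqref{eq:nodal} is symmetric in $t$ and $z$, up to rescaling the variables. Exchanging their roles gives $g_2=c_0=0$. Finally $b_0\neq0$, since otherwise $S$ is singular above $t=z=0$. This is \eqref{eq:A}.
\end{proof}

\begin{prop}\label{prop:additive}
If $a$ is constant and $S$ is not unirational, then $a=b_2=0$. That is, $(S,P)$ has the form \eqref{eq:C}.
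\end{prop}

\begin{proof}
Suppose that $(a,b_2)\neq(0,0)$. Adding a linear polynomial in $t$ to $z$, we may assume that $e=\delta t^2$. This does not change $a$ or $b_2$. Let $m,r$ be variables, and put
\[
p=m^2+\delta,\qquad q=am+\frac{b_2m+c_3}{p},
\]
\[
\alpha=ap+b_2\neq0,\qquad \beta=aq+b_1,\qquad \gamma=ar+b_0.
\]
Substitute $z=pt^2+qt+r$ and $w=mpt^3+v$ into \eqref{eq:W}. Then $H$ becomes $h=\alpha t^2+\beta t+\gamma$. The terms in $t^6$ and $t^5$ cancel, and we obtain $v^2+hv=\sum_{i=0}^4G_it^i$, where
\begin{align*}
G_4&=p^2r+m^2q^2+c_3q+c_2p+g_4+mp\beta,\\
G_3&=q^3+c_3r+c_2q+c_1p+g_3+mp\gamma,\\
G_2&=m^2r^2+q^2r+c_2r+c_1q+c_0p+g_2,\\
G_1&=qr^2+c_1r+c_0q+g_1,\\
G_0&=r^3+c_0r+g_0.
\end{align*}
The equation $s^2+\alpha s=G_4$ is linear in $r$, so it embeds $k(m,r)$ in the rational function field $K=k(m,s)$. Lemma~\ref{lemm:fermat} applies over $K$, and $\rho_0,\rho_1\in k(m)[r]$ by \eqref{eq:even}. In each of the following cases we find a point contradicting Corollary~\ref{coro:K}.

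\emph{Case 1: $a=0$.} Then $\alpha,\beta,\gamma\in k$. The polynomial $M$ has degree $2$ in $r$, with leading coefficient $\mu=(m^2+c_3^2/b_2^2)/b_2$. Hence $\rho_0$ has degree $4$, while $\rho_1$ has degree at most $2$. The coefficient of $r^2$ in $\rho_1$ is $q+b_1\mu$, which is nonzero because $q\notin k[m]$. So $t=\rho_0/\rho_1$ is nonconstant, and $H=b(t)\neq0$.

\emph{Case 2: $a\neq0$ and $(b_2,c_3)\neq(0,0)$.} We have
\[
\alpha^3\rho_1=\alpha^3G_1+\beta\bigl(\alpha^2G_2+G_3^2+\alpha\beta G_3+\beta^2G_4\bigr)+\alpha^2\gamma G_3.
\]
As a polynomial in $q$ with coefficients in $k[m,r]$, this has leading term $aq^7$. Since $q\in k(m)\setminus k[m]$, it is not integral over $k[m,r]$. Therefore $\rho_1\neq0$. The quadratic $h$ is irreducible over $k(m,r)$, because it is the sum of $ar$ and an element of $k(m)[t]$. So it does not vanish at $t=\rho_0/\rho_1$.

\emph{Case 3: $a\neq0$ and $b_2=c_3=0$.} Scale $z$ and $w$ so that $a=1$. Then replace $z$ by $z+b(t)$, so that $H=z$. The new $c(t)$ still has degree at most $2$, and adding it to $w$ removes it. The equation of $S$ now has the form \eqref{eq:T}, with $(u,W)=(z,w)$. Moreover $\deg g\geq3$, since otherwise $S$ is singular at $(1:0:0:0)$. Lemma~\ref{lemm:aux} gives a point with $H=z\neq0$.
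\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}]
If $P\notin R$, use Proposition~\ref{prop:off}. If $P\in R$, use Propositions~\ref{prop:nodal} and~\ref{prop:additive}.
\end{proof}

\subsection{Hyperflexes in characteristic $3$}

Let $\ch k=3$. In \eqref{eq:W} we have $a=b=0$, and $P$ is a hyperflex of $B$ exactly when $e_2=c_3=0$. In that case $g_4\neq0$.

\begin{prop}\label{prop:three}
Let $\ch k=3$, and let $S$ be given by
\[
w^2=z^3+(e_1t+e_0)z^2+(c_2t^2+c_1t+c_0)z+g(t),\qquad \deg g=4.
\]
If $(e_1,e_0,c_2,c_1)\neq(0,0,0,0)$, then $S$ is unirational.
\end{prop}

\begin{proof}
For $z=m^2t^2+qt+r$, the right-hand side is $G=m^6t^6+e_1m^4t^5+\sum_{i=0}^4G_it^i$, where
\begin{align*}
G_4&=-e_1m^2q+e_0m^4+c_2m^2+g_4,\\
G_3&=q^3+e_1(q^2-m^2r)-e_0m^2q+c_2q+c_1m^2+g_3,\\
G_2&=-e_1qr+e_0(q^2-m^2r)+c_2r+c_1q+c_0m^2+g_2,\\
G_1&=e_1r^2-e_0qr+c_1r+c_0q+g_1.
\end{align*}
Put $w=m^3t^3+w_2t^2+w_1t+w_0$, with
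\[
w_2=-e_1m,\qquad w_1=\frac{w_2^2-G_4}{m^3},\qquad w_0=-\frac{G_3+w_1w_2}{m^3}.
\]
Then $G-w^2=\rho_2t^2+\rho_1t+\rho_0$, where $\rho_1=G_1+w_0w_1$ and
\[
\rho_2=G_2-w_1^2+w_0w_2=(c_2-e_1^2-e_1q-e_0m^2)\,r+\sigma,\qquad \sigma\in k[q,m^{\pm1}].
\]
Along $m=0$, the function $w_1$ has a pole of order $3$, and $\sigma$ has a pole of order $6$. We solve $\rho_2=0$ over a rational function field and check that $\rho_1\neq0$.

If $e_1\neq0$, solve for $r\in k(m,q)$. It has a pole of order $6$ along $m=0$, and $w_0$ has a pole of order at most $7$. So the term $e_1r^2$ gives $\rho_1$ a pole of order $12$.

If $e_1=0$ and $(e_0,c_2)\neq(0,0)$, again solve for $r$, which has a pole along $m=0$. Now $w_1\in k(m)$ and $\rho_1\in k(m)[q]$. The coefficient of $q^3$ in $\rho_1$ is $e_0^2/(c_2-e_0m^2)-w_1/m^3$, which has a pole of order $6$ at $m=0$.

If $e_1=e_0=c_2=0$, then $c_1\neq0$. Solve for $q\in k(m)$ and keep $r$ as a variable. Then $\rho_1\in c_1r+k(m)$.

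In each case $t=-\rho_0/\rho_1$ gives a point of $S$ over a rational function field. If $t$ and $z$ were in $k$, then $r=z-m^2t^2-qt$ would lie in $k[m,q]$, which is false in all three cases. We conclude by Corollary~\ref{coro:K}.
\end{proof}

\begin{rema}\label{rema:three}
In the remaining case, $w^2=z^3+c_0z+g(t)$. The substitution $(t,z)\mapsto(t+\tau,z+\gamma t)$ replaces $g_3$ and $g_1$ by
\[
g_3+g_4\tau+\gamma^3\qquad\text{and}\qquad g_1-g_2\tau+g_4\tau^3+c_0\gamma.
\]
These two cubics in $(\tau,\gamma)$ do not meet at infinity, so they have a common zero over $\bar k$. Hence $P$ is fixed by an involution of $B_{\bar k}$. It follows that in characteristic $3$, \cite[Theorem~1.3]{Shr26} holds without its hypothesis on hyperflexes.
\end{rema}

\subsection{Two rational points}

The following proposition is the main step in characteristic different from $2$. There a linear involution of $\bP^2$ fixes a line, its \defterm{axis}, and one further point, its \defterm{center}.

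\begin{prop}\label{prop:pair}
Let $\ch k\neq2$, and suppose that $S$ is not unirational. Let $P_1,P_2\in S(k)=R(k)$ be distinct, and let $L$ be the line joining them. Then $L\neq T_{P_1},T_{P_2}$, and $F$ is invariant under the involution with axis $L$ and center $T_{P_1}\cap T_{P_2}$.
\end{prop}

\begin{proof}
Suppose first that $L=T_{P_1}$. Use \eqref{eq:W} at $P_1$, with $P_2=(1:0:0:0)$, so that $g_4=0$. On $y=0$, $x=1$, the equation reads $w^2=z(\delta z+c_3)$. If $c_3\neq0$, this is a smooth conic with a $k$-point, contrary to Corollary~\ref{coro:K}. So $c_3=0$, and the smoothness of $B$ gives $\delta g_3\neq0$.

We now use the osculating conics of \cite{Shr26}. Translate $t$ so that $e_1=0$, and put $z=\lambda-\delta t^2$. The right-hand side of \eqref{eq:W} becomes a quartic in $t$ with coefficients in $k[\lambda]$, among them
\[
G_4=\delta^2(\lambda+e_0)-\delta c_2,\qquad G_3=g_3-\delta c_1,\qquad G_1=c_1\lambda+g_1.
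\]
Apply Lemma~\ref{lemm:fermat} over $k(s)$, where $s^2=G_4$. If $\rho_1\neq0$, we get a point at which $z+\delta t^2=\lambda$ is nonconstant, which is impossible. If $\rho_1=0$, then \eqref{eq:odd} shows that $G_4$ divides the constant $G_3^3$. Then $G_3=G_1=0$, so $c_1=g_3=0$, which is also impossible. Hence $L\neq T_{P_1}$, and by symmetry $L\neq T_{P_2}$.

We may therefore use Lemma~\ref{lemm:pencil}. Apply Lemma~\ref{lemm:fermat} to \eqref{eq:pencil} over $k(s)$, where $s^2=A_2$. If $\rho_0\rho_1\neq0$, we get a point of $S$ at which $yz=\lambda$ is nonconstant. Thus $\rho_0=0$ or $\rho_1=0$. Clearing denominators in \eqref{eq:odd} and reducing modulo $A_2$, we see in either case that $A_2$ divides $A_1$. By symmetry $B_2$ divides $B_1$. Write
\[
A_1=2\mu A_2,\qquad B_1=2\nu B_2,\qquad \mu,\nu\in k.
\]
Since $F$ is irreducible, \eqref{eq:HF} shows that
\begin{equation}\label{eq:irred}
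A_2\text{ does not divide both $A_0$ and $B_2$.}
\end{equation}
The formulas \eqref{eq:odd} now read
\[
\rho_1=2\nu\lambda B_2-\mu(A_0-\mu^2A_2),\qquad
4A_2\rho_0=4\lambda^2A_2B_2-(A_0-\mu^2A_2)^2.
\]
If $\rho_0=0$, then $A_2B_2$ is a square and $A_2$ divides $A_0$, contrary to \eqref{eq:irred}. So $\rho_1=0$. Together with the symmetric statement, this gives
\[
2\nu\lambda B_2=\mu(A_0-\mu^2A_2),\qquad 2\mu\lambda A_2=\nu(A_0-\nu^2B_2).
\]
In particular $\mu=0$ if and only if $\nu=0$. Eliminating $A_0$ gives
\[
(\mu\nu-2\lambda)(\mu^2A_2-\nu^2B_2)=0.
\]
If $\mu\nu\neq0$, then $A_2$ divides $B_2$ and hence $A_0$, contrary to \eqref{eq:irred}. Therefore $A_1=B_1=0$, which says that $F$ is even in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} when $\ch k\neq2$]
Suppose that $S$ is not unirational. Apply Proposition~\ref{prop:pair} to two rational points, one of which we call $P$. We may then assume that $F$ is invariant under $\kappa\colon x\mapsto-x$ and that $P$ lies on $x=0$. If all rational points lie on this line, we are in case (1). Assume that some $Q\in S(k)$ does not.

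The center $(1:0:0)$ is not on $B$, since it would be a singular point. So $\kappa Q\neq Q$, and Proposition~\ref{prop:pair} applies to $Q$ and $\kappa Q$. The axis of the resulting involution passes through $(1:0:0)$. Its center $T_Q\cap T_{\kappa Q}$ is fixed by $\kappa$, and therefore lies on $x=0$. Changing $y$ and $z$, we may assume that this involution is $y\mapsto-y$. Then
\[
F=ax^4+a'y^4+cz^4+dx^2y^2+ex^2z^2+e'y^2z^2,\qquad aa'c\neq0.
\]
After scaling, $P=(0:1:1)$ and $Q=(1:0:1)$, so that $a+c+e=a'+c+e'=0$.

Now apply Proposition~\ref{prop:pair} to $P$ and $Q$. The tangent lines $y=z$ and $x=z$ meet at $(1:1:1)$, and the axis is $z=x+y$. Hence $F(x+s,y+s,x+y+s)$ is even in $s$. The coefficient of $s^3$ gives $d+e=d+e'=0$. The coefficient of $sx^2y$ gives $6c+d+3e+e'=0$. It follows that
\[
F=a(x^4+y^4-z^4)+d(x^2-z^2)(y^2-z^2),\qquad 3(d-2a)=0.
\]
If $d=2a$, then $F=a(x^2+y^2-z^2)^2$, which is impossible. So $\ch k=3$.

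In the affine coordinates given by $(x,y,z)=(t,Z-1,Z+1)$, the surface is
\[
w^2=a(t^4+Z^3+Z)+dZ\bigl((Z+1)^2-t^2\bigr),
\]
and the coefficient $a+d=d-2a$ of $Z^3$ is nonzero. If $d\neq0$, then Proposition~\ref{prop:three} applies after scaling $Z$ and $w$. If $d=0$, put $Z=t^2/(t^2-1)$. In characteristic $3$ this gives
\[
t^4+Z^3+Z=\frac{(t^5+t)^2}{(t^2-1)^3}.
\]
So the conic $v^2=a(t^2-1)$, which has a $k$-point, maps nonconstantly to $S$ by $w=v(t^5+t)/(t^2-1)^2$. In both cases $S$ is unirational, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} when $\ch k=2$]
Suppose that $S$ is not unirational. By Theorem~\ref{theo:two}, every $P\in S(k)$ is of type \eqref{eq:A}, \eqref{eq:B}, or \eqref{eq:C}. The equations show the following.
\begin{itemize}
\item In type \eqref{eq:A}, the conic $\{H=0\}$ is smooth.
\item In type \eqref{eq:B}, the conic consists of two distinct lines, and $P$ lies on just one of them. The preimage of the other line has a unique singular point, and its image lies on $T_P$.
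\item In type \eqref{eq:C}, the conic is singular at $P$ and contains $T_P$.
\end{itemize}

At most one point is of type \eqref{eq:C}. This is clear if the conic is reduced. Otherwise $H$ is a multiple of $y^2$, and every such point is singular on the curve $y=0$, $w^2=\delta x^2z^2+c_3x^3z+g_4x^4$. Here $c_3\neq0$, since otherwise $S$ is singular above the zeros of $\partial F/\partial y$ on $y=0$. So this curve has only one singular point.

Hence there is a point $P_1$ of type \eqref{eq:A} or \eqref{eq:B}. We use the corresponding coordinates, in which $H=xz+b_0y^2$, with $b_0=0$ in type \eqref{eq:B}. Let $P_2$ be any other rational point.

\emph{Step 1: $P_2$ does not lie in $\{xy\neq0\}$.} Otherwise the line $L$ joining $P_1$ and $P_2$ is $t=t_0$ with $t_0\neq0$. It differs from $T_{P_1}$ and is not contained in the conic. If $L=T_{P_2}$, its preimage is a Weierstrass cubic with a rational singular point. This is a $k$-rational curve not contained in $R$, which is impossible.

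So Lemma~\ref{lemm:pencil} applies. In its notation $\alpha\neq0$, because $H|_{T_{P_1}}$ has a simple zero at $P_1$. Also $\deg\beta=1$, because $H|_L\neq0$. Apply Lemma~\ref{lemm:fermat} to \eqref{eq:pencil} over $k(s)$, where $s^2+\alpha s=A_2$. By \eqref{eq:even}, the degrees in $\lambda$ are
\[
\deg N\leq1,\qquad \deg M=3,\qquad \deg\rho_1=4,\qquad \deg\rho_0=6.
\]
So $z=\rho_0/\rho_1$ has degree $2$, and $zH=\alpha z^2+\beta z+\alpha'\lambda$ has degree $4$. This gives a $k(s)$-point outside $R$, a contradiction.

In type \eqref{eq:A}, the only points of the conic with $xy=0$ are $(0:0:1)$ and $(1:0:0)$. So we are in case (2) of the theorem. It remains to exclude type \eqref{eq:B}.

\emph{Step 2: in type \eqref{eq:B}, $P_2$ does not lie on $y=0$.} On $y=0$, $x=1$, the equation is $w^2+zw=\delta z^2+g_4$. This is a smooth conic not contained in $R$, so it has no $k$-point.

\emph{Step 3: in type \eqref{eq:B}, $P_2$ is not of the form $(t,z,w)=(0,z_0,w_0)$.} Suppose first that $z_0\neq0$. Then $P_2$ is also of type \eqref{eq:B}, so $T_{P_2}$ passes through $(1:0:0)$. This means that the derivative of the equation with respect to $t$ vanishes at $P_2$, that is, $z_0w_0=g_1$. In particular $w_0\neq0$.

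Put $p=m^2+m+\delta$, $z=z_0+pt^2$, and $w=w_0+tv$. After division by $t^2$, the equation becomes
\[
v^2+(pt^2+z_0)v=p^2(p+\delta)t^4+\bigl(p^2(z_0+e_0)+g_4\bigr)t^2+pw_0t+G_0,
\]
where $G_0=p(z_0^2+c_0)+\delta z_0^2+g_2$. Apply Lemma~\ref{lemm:fermat} over $k(m)$, with $s=mp$. We find $N=0$, $M=p(z_0+e_0)+g_4/p$, and $\rho_1=pw_0$, while $\rho_0$ has a double pole at $p=0$. At the resulting point both $t$ and $z$ have poles at $p=0$. So $H=tz\neq0$, a contradiction.

Finally, suppose that $z_0=0$. Then $P_2$ is of type \eqref{eq:C}, so $T_{P_2}$ is $t=0$ or $z=0$. Since $g_1\neq0$, it is $t=0$. The Weierstrass cubic over this line then has a rational singular point. It therefore has $k$-points with $z\neq0$, and we have just excluded these.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Part (1) is Proposition~\ref{prop:off} together with Remark~\ref{rema:eckardt}. In case (1) of Theorem~\ref{theo:main}, the rational points correspond to the rational roots of the squarefree quartic $q_4$, so there are two or four of them. In case (2) there are two. In both cases $S_{\bar k}$ has an automorphism acting nontrivially on $\bP^2$, in addition to the covering involution. The remaining assertions follow.
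\end{proof}

\begin{exam}
Let $\ch k\neq2$ and $a\in k^\times$. The surface
\[
w^2=a(x^4+y^4-z^4)
\]
has the rational points $(0:\pm1:1:0)$ and $(\pm1:0:1:0)$. Their images are not collinear, so the surface is unirational by Theorem~\ref{theo:main}. Each of them is a hyperflex of $B$ and is fixed by an involution, so none of them satisfies the hypotheses of \cite{STVA14}, \cite{Gao26}, or \cite{Shr26}.
\end{exam}

\section{Further applications}\label{sec:3}

\subsection{Fields over which all conics split}

For a hyperflex, the curve of sections with fivefold contact from \cite{SvL14} degenerates to a conic. This leads to the following result.

\begin{prop}\label{prop:conics}
Suppose that $\ch k\neq2,3$ and that every smooth conic over $k$ has a $k$-point. Then $S$ is unirational if and only if $S(k)\neq\varnothing$.
\end{prop}

\begin{proof}
Suppose that $P\in S(k)$ and that $S$ is not unirational. Then $k$ is infinite and $P\in R$, so we may use \eqref{eq:W}. On $y=0$, $x=1$, the equation is $w^2=\delta z^2+c_3z+g_4$. By Corollary~\ref{coro:K}, this conic must be singular, so $c_3^2=4\delta g_4$. If $\delta\neq0$, its singular point is a second rational point on $T_P$, contrary to Proposition~\ref{prop:pair}. Hence $\delta=c_3=0$ and $g_4\neq0$. Completing the cube in $z$, we may assume that $e=0$.

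Put $t=u+q$ and $z=m^2u^2+r$. The right-hand side of \eqref{eq:W} becomes $m^6u^6+\sum_{i=0}^4G_iu^i$, where
\begin{align*}
G_4&=3m^4r+c_2m^2+g_4,& G_3&=m^2c'(q)+4g_4q+g_3,\\
G_2&=3m^2r^2+c_2r+m^2c(q)+\tfrac12g''(q),& G_1&=rc'(q)+g'(q).
\end{align*}
Put $w=m^3u^3+(G_4u+G_3)/(2m^3)$. For $(q,r)$ on the conic
\[
\Sigma_m\colon\quad 4m^6G_2=G_4^2,
\]
the equation of $S$ is linear in $u$, with leading coefficient $\rho_1=G_1-G_3G_4/(2m^6)$.

In the coordinates $X=m^4r$ and $Y=m^3q$, the equation of $\Sigma_m$ is polynomial in $m$. At $m=0$ it specializes to the smooth conic
\[
3(X-g_4)^2+24g_4Y^2=4g_4^2.
\]
So we can choose $m\in k^\times$ for which $\Sigma_m$ is smooth, and hence rational.

The only term of degree $3$ in $\rho_1\in k[q,r]$ is $4g_4q^3$, whereas the equation of $\Sigma_m$ contains the term $3m^8r^2$. So $\rho_1$ does not vanish identically on $\Sigma_m$, and we get a $k(\Sigma_m)$-point of $S$. If its coordinates were constants $t_0,z_0$, then $\Sigma_m$ would be the parabola $r=z_0-m^2(t_0-q)^2$, which has no term $r^2$. So the point is nonconstant, contrary to Corollary~\ref{coro:K}.
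\end{proof}

\subsection{Equivariant unirationality}

Let a finite group $G$ act on $S$ over $k$. We call $S$ \defterm{$G$-unirational} if it admits a dominant $G$-equivariant rational map from a linear representation of $G$. For infinite fields of characteristic different from $2$, part (1) below is due to Gao \cite[\S3.3]{Gao26}, whose twisting argument we follow.

\begin{prop}\label{prop:equivariant}
Suppose that $G$ fixes a point $P\in S(k)$. Then $S$ is $G$-unirational in each of the following cases:
\begin{enumerate}
\item $P\notin R$;
\item $\ch k=2$, the conic $\{H=0\}$ is smooth, and no automorphism of $S_{\bar k}$ of order $3$ fixes $P$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem~1.1(c)]{DR15}, it suffices to show that the twist of $S$ by any $G$-torsor over any infinite field $K\supset k$ is unirational over $K$. The point $P$ gives a $K$-point of the twist, and the resulting pair is geometrically isomorphic to $(S,P)$. In case (1) we apply Corollary~\ref{coro:main}(1). In case (2) the hypotheses exclude \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:C}, so we apply Theorem~\ref{theo:two}.
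\end{proof}

In characteristic $2$ this argument needs our results over imperfect fields $K$, even when $k$ is algebraically closed.

\end{document}
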